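# Sharp bounds on the binding of an electron by magnetic vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron with effective gyromagnetic factor $g>2$ is trapped by a magnetic vortex. For an arbitrary field $0\le B\le B_V$ of flux $\Phi$, we prove that the binding energies add up to at most $(g/2-1)B_V\Phi$ when $2<g\le3$. For the third and higher moments, the corresponding Landau-level bound holds for every $g>2$. These constants are optimal. We also bound the individual levels by an exponential with the optimal rate, and obtain exact relations that extend the weak-flux formula of Cavalcanti, Fraga and de Carvalho to any flux and profile.

---

A two-dimensional electron gas close to a type-II superconductor feels a magnetic field of one sign, concentrated in flux tubes whose shapes and positions are not under control [1]. It is therefore useful to know what the flux and the peak field alone imply about localized states. For $g=2$, the flux fixes the number of zero modes [2]. For $g>2$, states of negative energy were found in solvable models by Bordag and Voropaev [3], and by Cavalcanti, Fraga and de Carvalho [4], who obtained the thresholds and energies of a circular step vortex. General localized fields were later shown to bind at least $1+[\Phi]$ states [5]. Their energies are known asymptotically as $g\to2$ [6], and thin tubes have recently been reexamined [7]. Away from such limits one has counting and Lieb–Thirring estimates for Pauli operators [8], but without sharp constants.

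Here we obtain optimal bounds at fixed $g$, with no assumption of symmetry, smoothness or weak flux. The field may describe one vortex or any array of vortices of the same sign. We require only that it be measurable, with $0\le B\le B_V$ and $0<\Phi\equiv\frac1{2\pi}\int B\,d^2x<\infty$.

We set $2m^*=\hbar=c=e=1$ and write $g$ for the effective factor $g^*$ of Ref. [4]. Spin-up electrons have the Hamiltonian

$$H_g=\Pi^2-\tfrac12\,gB,\qquad \Pi=-i\nabla-{\bf A}.\tag{1}$$

The spin-down Hamiltonian $H_{-g}$ is nonnegative. For $g>2$, let $E_1\ge E_2\ge\dots>0$ be the binding energies of $H_g$, counted with multiplicity. The weak-flux formula of Ref. [4] for the circular step vortex reads

$$E_1\simeq e^{1/2-2\gamma_E}\,\frac{2B_V}{\Phi}\,\kappa^{-1/\Phi}\quad(\Phi\to0),\qquad \kappa\equiv\frac{g+2}{g-2},\tag{2}$$

where $\gamma_E$ is Euler's constant.

Let $g_0\approx3.02$ be the root of $(g+2)\ln\kappa=8$, and write $x_+=\max(x,0)$. Our main result is the following.

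*Suppose that either* (i) *$\gamma\ge1$ and $2<g\le g_0$, or* (ii) *$\gamma\ge3$ and $g>2$. Then, for every profile,*

$$\sum_jE_j^\gamma\le\Phi\,B_V^\gamma\sum_{n=0}^\infty\Big(\frac g2-1-2n\Big)_+^\gamma .\tag{3}$$

*For each such $g$ and $\gamma$, the constant multiplying $\Phi B_V^\gamma$ is the best possible.*

In other words, no field binds more, per flux quantum, than a uniform one. Case (i) includes the free electron, $g=2.0023$, and gives

$$\sum_jE_j\le\Big(\frac g2-1\Big)B_V\Phi .\tag{4}$$

This holds even though the number of levels is not bounded in terms of $\Phi$.

We shall also prove that *for every profile, every $g>2$ and every level $n$,*

$$E_n\le\frac{2B_V\,n/\Phi}{\kappa^{n/\Phi}-1},\tag{5}$$

*and that, for all $0<E'<E$,*

$$\int_2^\infty\#\{j:\ E'\le E_j(g)<E\}\,\frac{4\,dg}{g^2-4}=\Phi\ln\frac E{E'} .\tag{6}$$

The closest earlier bounds known to us come from the Lieb–Thirring inequality ${\rm Tr}(\Pi^2-U)_-\le(C/8\pi)\int U^2$. The recent theorem of Read and Schulz [9], lifted to two dimensions as in Ref. [10], gives $C=2/\sqrt3$. Taking $U=2B$ and using $H_g\ge(g/2-1)H_4$ for $2<g\le4$, one obtains (4) with an extra factor $C$. That route cannot reach (4), because the inequality with $C=1$ already fails for a single bound state [11]. For $\gamma\ge3/2$, the theorem of Laptev and Weidl [10] gives (3) with the Landau sum replaced by the strictly larger phase-space integral. Bounds by Landau sums are known for a *uniform* field inside hard walls [12].

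We now fix notation. Choose the unit of length so that $2B_V=1$, and put

$$V=2B,\qquad X_s=H_2+sV,\qquad\epsilon=\frac{g-2}4 .$$

Then $0\le V\le1$, $H_g=X_{-\epsilon}$ and $\kappa=1+1/\epsilon$. The right-hand side of (3) becomes $\Phi\sum_n(\epsilon-n)_+^\gamma$.

We take ${\bf A}$ from the Biot–Savart formula, so that $\nabla\cdot{\bf A}=0$ and $\|{\bf A}\|_\infty^2\le{\rm const}\,\|B\|_{L^1}\|B\|_\infty$. Each $X_s$ is then self-adjoint on the domain of $\nabla^2$. With $D=\Pi_1+i\Pi_2$ we have $X_0=D^\dagger D$ and $X_1=DD^\dagger$. Since $V$ is relatively compact, the negative spectrum of $H_g$ is discrete.

For $E>0$ and $0\le s\le1$, let $R_s=(X_s+E)^{-1}$ and $G=(-\nabla^2+E)^{-1}$. Then $R_s=GZ_s=Z_s^\dagger G$ with $Z_s$ bounded, and $Z_s\to1$ in norm as $E\to\infty$. Writing $\|\cdot\|_p$ for the Schatten norms, we shall use the standard facts [13]

$${\rm Tr}\,GfG=\frac1{4\pi E}\int f,\qquad\|GfG\|_1\le\frac1{4\pi E}\int|f|,\tag{7}$$

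$$\|\chi G\|_{4/3}+\|\chi\nabla G\|_4\le C_\chi E^{-1/4}\quad(E\ge1).\tag{8}$$

Here $f$ is integrable, and $\chi$ is bounded with compact support. The norms in (8) are finite for all $E>0$.

We start at $g=2$, where the Aharonov–Casher theorem has a counterpart at every energy:

$$E\,{\rm Tr}\,(R_0-R_1)=\Phi\qquad(E>0).\tag{9}$$

This is the Witten index formula of Bollé *et al.* [14]. We recall the invariance and scaling argument, in order to cover our class of fields.

By (7), $R_0-R_1=R_0VR_1$ is of trace class, and the left-hand side of (9) tends to $\int V/4\pi=\Phi$ as $E\to\infty$. Suppose first that $B$ is smooth with compact support. Deform $D$ into $D+tW$, with $W$ a smooth compactly supported function. Then

$$\frac d{dt}(R_0-R_1)=R_1WD^\dagger R_1-R_0D^\dagger WR_0+{\rm h.c.}$$

Each term is of trace class by (8). Let $\chi$ be a cutoff equal to $1$ on the support of $W$. By cyclicity and $R_0D^\dagger=D^\dagger R_1$, both displayed products have trace ${\rm Tr}(WD^\dagger R_1^2\chi)$. Thus ${\rm Tr}(R_0-R_1)$ does not depend on $t$.

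The fields $B(x)$ and $r^{-2}B(x/r)$ have equal flux, so they differ by the curl of a smooth compactly supported vector field. They therefore give the same trace. By scaling, the left-hand side of (9) takes the same value at $E$ and at $r^2E$, and letting $r\to\infty$ proves (9).

For general $B$, approximate it in $L^1$ by uniformly bounded smooth fields of compact support. The vector potentials converge uniformly and the fields converge in $L^2$, so the operators $Z_s$ converge in norm. Equation (7) then carries (9) to the limit.

The idea of what follows is to share the flux in (9) among the bound states. For a unit vector $u$, average the spectral measure of $X_s$ in the vector $V^{1/2}u$ over $0\le s\le1$, that is, over $-2\le g\le2$. The result is a measure on $[0,\infty)$ of mass $\langle u,Vu\rangle\le1$. We claim that it has a density $\rho_u$ with

$$0\le\rho_u\le1,\qquad\int_0^\infty\rho_u\,d\lambda\le1 .\tag{10}$$

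This is the well-known spectral averaging estimate, and $\rho_u$ is a diagonal element of the spectral shift operator [15].

To verify it, fix ${\rm Im}\,z>0$. For ${\rm Im}\,s\le0$, put $\psi=(X_s-z)^{-1}V^{1/2}u$ and $f(s)=\langle V^{1/2}u,\psi\rangle$. This function is bounded and analytic, and

$${\rm Im}f=|{\rm Im}\,s|\,\|V^{1/2}\psi\|^2+{\rm Im}\,z\,\|\psi\|^2\ge|{\rm Im}\,s|\,|f|^2 .$$

Hence $\sigma\,{\rm Im}f(-i\sigma)\le1$ for $\sigma>0$. Poisson's formula and the limit $\sigma\to\infty$ give $\int_{-\infty}^\infty{\rm Im}f(s)\,ds\le\pi$. The Stieltjes transform of our measure is $\int_0^1f\,ds$, so its imaginary part is at most $\pi$. This proves (10).

Next, let $\{u_k\}$ be an orthonormal basis. Since $dR_s/ds=-R_sVR_s$, Eq. (9) gives

$$\int_0^\infty\frac{\sum_k\rho_{u_k}(\lambda)}{(\lambda+E)^2}\,d\lambda=\int_0^1{\rm Tr}(R_sVR_s)\,ds=\frac\Phi E=\int_0^\infty\frac{\Phi\,d\lambda}{(\lambda+E)^2}.$$

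By the uniqueness of Stieltjes transforms,

$$\sum_k\rho_{u_k}(\lambda)=\Phi\qquad\text{for almost every }\lambda>0 .\tag{11}$$

Finally, let $K(E)=V^{1/2}R_0V^{1/2}$, a nonnegative compact operator. The resolvent identity gives $V^{1/2}R_sV^{1/2}=K(1+sK)^{-1}$. Integrating over $s$, we find

$$\int_0^\infty\frac{\rho_u(\lambda)}{\lambda+E}\,d\lambda=\big\langle u,\ln[1+K(E)]\,u\big\rangle .\tag{12}$$

We turn to $g>2$. Let $k_1(E)\ge k_2(E)\ge\dots$ be the positive eigenvalues of $K(E)$. By the Birman–Schwinger principle, $E_j\ge E$ if and only if $\epsilon k_j(E)\ge1$. The $j$th level thus reaches the binding energy $E$ at $g=g_j(E)\equiv2+4/k_j(E)$, and

$$1+k_j=\frac{g_j+2}{g_j-2}.\tag{13}$$

We need an elementary fact. Let $S,T\ge0$ be compact operators with the same null space and decreasing eigenvalues $s_j,t_j$. If $S-T$ is of trace class, then

$$\sum_j(s_j-t_j)={\rm Tr}(S-T).\tag{14}$$

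Indeed, $\sum_j|s_j-t_j|\le\|S-T\|_1$ [13]. By the variational principle, ${\rm Tr}(S-\tau)_+-{\rm Tr}(T-\tau)_+$ lies between ${\rm Tr}[(S-T){\bf 1}_{T>\tau}]$ and ${\rm Tr}[(S-T){\bf 1}_{S>\tau}]$. Letting $\tau\downarrow0$ gives (14).

By (11) and (12), the operator $\ln[1+K(E')]-\ln[1+K(E)]$ is nonnegative and has trace $\Phi\ln(E/E')$. Equations (13) and (14) turn this into

$$\sum_j\int_{g_j(E')}^{g_j(E)}\frac{4\,dg}{g^2-4}=\Phi\ln\frac E{E'},$$

which is the sum rule (6).

If $B$ has compact support, there is also an exact relation at a single energy. Let $q_1(E)\ge q_2(E)\ge\dots$ be the positive eigenvalues of $K^0(E)=V^{1/2}GV^{1/2}$, which contains no vector potential. Then

$$\prod_{j=1}^\infty\left[\frac{g_j(E)-2}{g_j(E)+2}\;e^{q_j(E)}\right]=1\qquad(E>0).\tag{15}$$

To prove this, put $Y(E)=\ln[1+K(E)]-K^0(E)$. Since $K^0(E')-K^0(E)$ also has trace $\Phi\ln(E/E')$, the difference $Y(E')-Y(E)$ is of trace class with zero trace. With $U=X_0+\nabla^2=2i{\bf A}\cdot\nabla+{\bf A}^2-B$, we have, for large $E$,

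$$K-K^0=-(V^{1/2}G)\,(1+UG)^{-1}\,(UGV^{1/2}).$$

By (8), this has trace norm $O(E^{-1/2})$. By (7), $\|\ln(1+K)-K\|_1\le\frac12\|K\|_2^2=O(E^{-1})$. Therefore ${\rm Tr}\,Y(E)$ exists, is constant, and tends to zero as $E\to\infty$. Equations (13) and (14) now give (15).

As a check, take a circular step vortex of radius $a$ with $\xi=a\sqrt E\ll1$. The mean of $\ln|x-y|$ over the disc is $\ln a-\frac14$, so $q_1\simeq2\Phi\,[\ln(2/\xi)-\gamma_E+\frac14]$. Keeping only the factor $j=1$ in (15) reproduces (2), including its prefactor.

We now fix $g>2$ and prove the inequalities. The spectral subspace on which $K(E_j)\ge1/\epsilon$ has dimension at least $j$. We may therefore choose in it a unit vector $u_j$ orthogonal to $u_1,\dots,u_{j-1}$. Write $\rho_j=\rho_{u_j}$. By (10) and (12), each pair $(\rho_j,E_j)$ satisfies

$$E>0,\qquad0\le\rho\le1,\qquad\int_0^\infty\rho\,d\lambda\le1,\qquad\int_0^\infty\frac{\rho\,d\lambda}{\lambda+E}\ge\ln\kappa .\tag{16}$$

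We call such a pair $(\rho,E)$ *admissible*. By (11), the different levels are coupled through

$$\sum_j\rho_j(\lambda)\le\Phi .\tag{17}$$

The last integral in (16) is largest when the mass of $\rho$ is pushed to the left, so it is at most $\ln(1+1/E)$. Every admissible pair thus has $E\le\epsilon$. The same reasoning applies to $\rho_1+\dots+\rho_n$, which has height at most $\Phi$ and mass at most $n$:

$$n\ln\kappa\le\int_0^\infty\frac{\rho_1+\dots+\rho_n}{\lambda+E_n}\,d\lambda\le\Phi\ln\Big(1+\frac n{\Phi E_n}\Big).$$

This is (5).

To prove (3), we use a consequence of (17). If $w\ge0$ and $F(E)\le\int\rho w\,d\lambda$ for every admissible pair, then

$$\sum_jF(E_j)\le\Phi\int_0^\infty w\,d\lambda .\tag{18}$$

It remains to find the right weights $w$.

For case (i), take first $g=g_0$, so that $(1+\epsilon)\ln\kappa=2$. The function $(1+\epsilon)\ln(1+1/\epsilon)$ is strictly decreasing, and $\frac54\ln5>2>\frac43\ln4$. Hence $\frac14<\epsilon<\frac13$, and in particular $g_0>3$. Put $c=\epsilon(1+\epsilon)$ and

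$$w(\lambda)=\Big(\frac c{\lambda+\epsilon}-\epsilon\Big)_+ .\tag{19}$$

This weight is supported in $[0,1]$, lies between $0$ and $1$, and has integral $c\ln\kappa-\epsilon=\epsilon$. For an admissible pair, define

$$m=\int_0^1(1-\rho)\,d\lambda,\qquad L=\int_0^1\frac{1-\rho}{\lambda+\epsilon}\,d\lambda,\qquad\delta=cL-\epsilon m .$$

Then $\int\rho w\,d\lambda=\epsilon-\delta$. By (18), Eq. (4) will follow from

$$E\le\epsilon-\delta .\tag{20}$$

For $m=0$ this is already known, so let $m>0$.

Slide an interval of length $m$ across $[0,1]$. The integral of $1/(\lambda+\epsilon)$ over it passes continuously from a value $\ge L$ to a value $\le L$. There is thus an interval $[x,y]\subset[0,1]$ with

$$y-x=m,\qquad\ln\frac{y+\epsilon}{x+\epsilon}=L,\qquad\int_x^yw\,d\lambda=\delta .\tag{21}$$

We compare $1-\rho$ with this interval by the usual sign-change argument [16]. On $[0,1]$, the function $1-\rho-{\bf 1}_{[x,y]}$ is orthogonal to $1$ and to $1/(\lambda+\epsilon)$. It is nonpositive on $[x,y]$ and nonnegative elsewhere. Since $E\le\epsilon$, the function $1/(\lambda+E)$ is convex in the variable $1/(\lambda+\epsilon)$. After subtraction of its chord through $\lambda=x$ and $\lambda=y$, it has the same sign pattern. It follows that

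$$\int_0^1\frac{1-\rho}{\lambda+E}\,d\lambda\ge\ln\frac{y+E}{x+E}.$$

The mass of $\rho$ in $\lambda>1$ is at most $m$, so that region contributes at most $\ln[(1+m+E)/(1+E)]$ to the last integral in (16). Together, these estimates give

$$1+\frac1\epsilon\le\frac{(x+E)(1+m+E)}{E\,(y+E)},$$

which is equivalent to

$$P(E)\equiv E\,(E+y-\epsilon)-\epsilon x(1+m)\le0 .\tag{22}$$

This excludes $[x,y]=[0,1]$, so $\delta<\epsilon$. As $P(t)/t$ is strictly increasing for $t>0$, it suffices to show that $P(\epsilon-\delta)\ge0$.

Substituting $\delta=cL-\epsilon m$, $x=y-m$ and $y+\epsilon=m/(1-e^{-L})$, we obtain

$$
\begin{aligned}
P(\epsilon-\delta)&=(\epsilon-\delta)(y-\delta)-\epsilon x(1+m)\\
&=c\,\big[m+m^2+cL^2-2\epsilon mL-(y+\epsilon)L\big]=c\,mL\,Q(v,L),
\end{aligned}\tag{23}
$$

where

$$v=\frac mL,\qquad Q(v,L)=v+\frac cv-2\epsilon-\frac1{1-e^{-L}}+\frac1L .$$

The function $Q$ increases with $v$ for $v\ge\sqrt c$. It decreases with $L$, because $\partial Q/\partial L=[2\sinh(L/2)]^{-2}-L^{-2}<0$.

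Identity (23) holds for every subinterval of $[0,1]$, with $m,L,\delta$ defined by (21). Apply it to $[0,y']$, denoting the corresponding parameters by primes. Since $\delta'\le\epsilon$ and $\delta'\le y'$, its first line shows that $Q(v',L')\ge0$.

Now $1/v$ is the mean of the decreasing function $1/(\lambda+\epsilon)$ over the interval. Hence $v'\le v$ at $y'=y$, while $L'\ge L$ for all $y'\ge y$. At $y'=1$ we have $v'=1/\ln\kappa=(1+\epsilon)/2$, which exceeds $\sqrt c$ because $\epsilon<\frac13$. If $v\le(1+\epsilon)/2$, choose $y'\in[y,1]$ with $v'=v$. Otherwise choose $y'=1$. In both cases

$$Q(v,L)\ge Q(v',L')\ge0 .$$

This proves (20), and so (4) holds at $g=g_0$.

For $2<g<g_0$, the inequality $H_2\ge0$ gives $H_g\ge\frac{g-2}{g_0-2}H_{g_0}$, and (4) follows from the min-max principle. Since $E_j^\gamma\le\epsilon^{\gamma-1}E_j$ for $\gamma\ge1$, case (i) is complete.

In case (ii), higher Landau levels contribute as soon as $g>6$. Fix $\tau\ge0$ and define

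$$M(y)=3\sum_{n\ge0}(y-n)_+^2,\qquad w(\lambda)=M(\epsilon-\tau-\lambda).\tag{24}$$

Then $\int_0^\infty w\,d\lambda=\sum_n(\epsilon-\tau-n)_+^3$. We claim that every admissible pair satisfies

$$(E-\tau)_+^3\le\int_0^\infty\rho\,w\,d\lambda .\tag{25}$$

We may assume $d\equiv E-\tau>0$. The unit interval $J=[\epsilon-E,\epsilon-E+1]$ lies in $[0,\infty)$, and

$$\int_J\frac{d\lambda}{\lambda+E}=\ln\kappa,\qquad\int_Jw\,d\lambda=d^3 .$$

Choose $\alpha$ and $\beta$ so that

$$\Delta(\lambda)=w(\lambda)-\frac\alpha{\lambda+E}+\beta$$

vanishes at both ends of $J$. Since $w$ is nonincreasing, $\alpha\ge0$. We show below that $\Delta\le0$ on $J$ and $\Delta\ge0$ on the rest of $[0,\infty)$. Letting $\lambda\to\infty$ then gives $\beta\ge0$. Moreover $\int(\rho-{\bf 1}_J)\Delta\,d\lambda\ge0$, so that, by (16),

$$\int\rho w\,d\lambda-d^3\ge\alpha\Big[\int\frac{\rho\,d\lambda}{\lambda+E}-\ln\kappa\Big]+\beta\Big[1-\int\rho\,d\lambda\Big]\ge0 .$$

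This is (25).

To find the sign of $\Delta$, put $y=\epsilon-\tau-\lambda$, so that $\lambda+E=\epsilon+d-y$ and $J$ corresponds to $d-1\le y\le d$. Then $(\lambda+E)\Delta$ equals $(\epsilon+d-y)M(y)$ minus its linear interpolant at $d-1$ and $d$. Use Leibniz's rule for divided differences, denoted by square brackets, together with $M(d)-M(d-1)=3d^2$:

$$(\lambda+E)\Delta=(y-d)(y-d+1)\Big\{(\epsilon+d-y)\,M[d-1,d,y]-3d^2\Big\}.\tag{26}$$

We must show that the expression in braces is nonnegative.

Since $\epsilon\ge y$ and $\epsilon\ge d$, we have $\epsilon+d-y\ge\max(d,2d-y)$. Since $M'$ is convex, for $0\le t\le1$,

$$M'(p)-M'(p-t)\ge t\,[M'(p)-M'(p-1)]=6t\,p_+ .$$

With $p_t=y+t(d-y)$, this yields

$$M[d-1,d,y]=\int_0^1\big[M'(p_t)-M'(p_t-t)\big]dt\ge\int_0^16t\,(p_t)_+\,dt=
\begin{cases}2d+y,&y\ge0,\\[4pt] \dfrac{d^2(2d+3|y|)}{(d+|y|)^2},&y<0.\end{cases}$$

The required inequality now follows in each of the three ranges:

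$$
\begin{aligned}
d\,(2d+y)&\ge3d^2&&(y\ge d),\\
(2d-y)(2d+y)&\ge3d^2&&(0\le y\le d),\\
(2d+|y|)(2d+3|y|)&\ge3(d+|y|)^2&&(y<0).
\end{aligned}
$$

Thus (25) holds, and (18) gives

$$\sum_j(E_j-\tau)_+^3\le\Phi\sum_{n\ge0}(\epsilon-n-\tau)_+^3\qquad(\tau\ge0).\tag{27}$$

At $\tau=0$ this is (3) with $\gamma=3$. For $\gamma>3$, integrate (27) against $\tau^{\gamma-4}d\tau$, following Aizenman and Lieb [17]. This completes case (ii).

Two limiting cases show that the bounds are optimal. First, take the circular step vortex with $a\to\infty$ at fixed $B_V$. Confining the electron to the disc can only reduce the binding energies. If $\lambda$ is not a Landau level, the Dirichlet operator $\Pi^2$ on the disc has $\Phi\,[\#\{n\ge0:(2n+1)B_V<\lambda\}+o(1)]$ eigenvalues below $\lambda$ [18]. By Fatou's lemma, the lower limit of $\Phi^{-1}\sum_jE_j^\gamma$ is at least $B_V^\gamma\sum_n(g/2-1-2n)_+^\gamma$. The constant in (3) therefore cannot be lowered.

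Second, divide the flux among $n$ circular step vortices of flux $\Phi/n$. Near each one, the vector potential of the others is a pure gauge. As the separations tend to infinity, cut-off copies of the single-vortex ground state give $n$ trial functions with disjoint supports, whose energies tend to that of an isolated vortex. By (2), the supremum of $E_n$ over all profiles is then at least $e^{1/2-2\gamma_E}+o(1)\approx0.52$ times the right-hand side of (5), as $n/\Phi\to\infty$. Both the exponential rate and the power of $n/\Phi$ in (5) are thus optimal.

We have not decided whether (3) holds when $g>g_0$ and $1\le\gamma<3$. The value $g_0$ is the exact limit of our proof of (4): for $g>g_0$ and $\Phi$ slightly below $1$, the pair $\rho=\Phi\,{\bf 1}_{[0,1/\Phi]}$, $E=\Phi^{-1}/(\kappa^{1/\Phi}-1)$ obeys (16) and (17) but has $E>\epsilon\Phi$. We also leave open fields that change sign, and whether $\Phi B_V^\gamma$ may be replaced by $\int B^{\gamma+1}/2\pi$. The last two quantities coincide for step vortices of equal height, whatever their number and shape.

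---

[1] A. K. Geim, S. J. Bending and I. V. Grigorieva, Phys. Rev. Lett. **69**, 2252 (1992).

[2] Y. Aharonov and A. Casher, Phys. Rev. A **19**, 2461 (1979).

[3] M. Bordag and S. Voropaev, J. Phys. A **26**, 7637 (1993).

[4] R. M. Cavalcanti, E. S. Fraga and C. A. A. de Carvalho, *Electron localization by a magnetic vortex*, Phys. Rev. B **56**, 9243 (1997).

[5] R. M. Cavalcanti and C. A. A. de Carvalho, quant-ph/9805026; F. Bentosela, R. M. Cavalcanti, P. Exner and V. A. Zagrebnov, math-ph/9903030; P. Exner, M. Hirokawa and O. Ogurisu, math-ph/9909011.

[6] R. L. Frank, S. Morozov and S. Vugalter, arXiv:0903.5333; M. Baur, arXiv:2409.17787. For the number of states in this limit, see T. Weidl, Commun. Partial Differ. Equ. **24**, 25 (1999).

[7] V. Salem, E. O. Silva and F. M. Andrade, arXiv:2610.08521.

[8] A. V. Sobolev, Duke Math. J. **82**, 607 (1996); R. L. Frank and H. Kovařík, arXiv:2404.09926; M. Baur and H. Kovařík, arXiv:2505.00428.

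[9] L. Read and M. R. Schulz, arXiv:2609.10478.

[10] A. Laptev and T. Weidl, Acta Math. **184**, 87 (2000); D. Hundertmark, A. Laptev and T. Weidl, Invent. Math. **140**, 693 (2000).

[11] E. H. Lieb and W. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.

[12] L. Erdős, M. Loss and V. Vougalter, Ann. Inst. Fourier **50**, 891 (2000); R. L. Frank, M. Loss and T. Weidl, J. Eur. Math. Soc. **11**, 1365 (2009).

[13] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chaps. 1–4.

[14] D. Bollé, F. Gesztesy, H. Grosse, W. Schweiger and B. Simon, J. Math. Phys. **28**, 1512 (1987); F. Gesztesy and B. Simon, J. Funct. Anal. **79**, 91 (1988); N. Anghel, J. Math. Phys. **31**, 2091 (1990).

[15] M. Sh. Birman and M. Z. Solomyak, J. Sov. Math. **3**, 408 (1975); J.-M. Combes and P. D. Hislop, J. Funct. Anal. **124**, 149 (1994); F. Gesztesy, K. A. Makarov and S. N. Naboko, Oper. Theory Adv. Appl. **108**, 59 (1999). The spectral shift operator goes back to R. W. Carey (1976).

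[16] S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963).

[17] M. Aizenman and E. H. Lieb, Phys. Lett. A **66**, 427 (1978).

[18] Y. Colin de Verdière, Commun. Math. Phys. **105**, 327 (1986).
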